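\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\op}{{\rm op}}
\newcommand{\HS}{{\rm HS}}

\begin{document}

\begin{center}
{\bf\Large A short proof of the rate of convergence\\ of a lattice scheme for stochastic elliptic\\[1mm] equations in dimension $d\ge 4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract:} We give a short proof of the error estimate of Mart\'{\i}nez and Sanz-Sol\'e for a lattice approximation of a semilinear Poisson equation on $(0,1)^d$, $d\ge4$, with coloured noise. It rests on a comparison of two heat kernels and on one truncated test function. The estimate is obtained in $L^p(\Omega;L^2(D))$ for every finite $p$, under weaker hypotheses, and with or without smoothing in the scheme.

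\section{Introduction}\label{s1}

Let $D=(0,1)^d$, $d\ge4$. This note concerns the stochastic Dirichlet problem
\begin{equation}\label{1.1}
\Delta u-f(u)=g+\dot F\ \mbox{ in }D,\qquad u=0\ \mbox{ on }\partial D.
\end{equation}
Here $g\in L^2(D)$, $f=f_1+f_2$, and $\dot F$ is a centred Gaussian noise with correlation density $\varphi$. Our standing assumptions are:
\smallskip

\noindent$(f1)$\quad $f_1:\R\to\R$ is non-decreasing and continuous, and $|f_1|\le M$;

\noindent$(f2)$\quad $f_2:\R\to\R$ has a Lipschitz constant $L<8d$;

\noindent$(\varphi)$\quad\ $\varphi\in L^{q/2}((-1,1)^d)$ for some $q\in(d/2,\infty)$.
\smallskip

Write $G$ for the inverse of the Dirichlet Laplacian on $D$. A solution of \eqref{1.1} is an $L^2(D)$-valued random variable $u$ such that, a.s.,
\begin{equation}\label{1.2}
u=Gf(u)+Gg+G\dot F,
\end{equation}
where $G\dot F(x)=\int_DG(x,y)\,dF(y)$.

For white noise and $d\le3$, the equation was solved by Buckdahn and Pardoux \cite{BP}. Its lattice approximation was analysed by Gy\"ongy and Mart\'{\i}nez \cite{GM}, following the parabolic theory of \cite{Gy}. When $d\ge4$ the Green function is no longer square integrable. Mart\'{\i}nez and Sanz-Sol\'e \cite{MS} therefore introduced a smoothed scheme, and their main result \cite[Theorem 4]{MS} gives its rate of convergence. Their argument passes through H\"older estimates for the Green function, its mollification on a torus, the truncation of the resulting Fourier series, and a priori bounds in $L^q(D)$ for both solutions. The method was later applied to fractional noise in \cite{ST}. Finite element approximations are treated in \cite{CHL}.

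We prove \cite[Theorem 4]{MS}, restated below as Corollary \ref{c1}, without any of these steps and without using any result of \cite{MS}. Two observations replace them.

The first is that the continuous and the discrete Green functions are time integrals of heat kernels. These kernels are bounded in $L^1$, being sub-probability densities, and are close in $L^2$, by orthogonality. H\"older's inequality then controls the drift error and the noise error together. The smoothing enters only as a bounded multiplier on $L^2$.

The second is that an $L^2$ perturbation of size $\tau\le1$ in \eqref{1.2} moves the solution by at most $C\tau^{2/3}$. The usual monotonicity argument gives $C\tau^{1/2}$ (see \cite{MS}, and the remark in \cite[Section 2]{CHL} on non-Lipschitz drifts). The better exponent follows from a truncated test function of Stampacchia's type \cite{St}. In deterministic finite element analysis, such a loss is avoided by $L^\infty$ estimates based on duality \cite{No,Ve}.

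The scheme, the bound \eqref{2.1} and the error decomposition \eqref{3.8} are taken from \cite{MS}. The comparison of discrete and continuous kernels through their sine expansions goes back to \cite{Gy,GM}.

Section \ref{s2} deals with the stochastic integral and with the stability and solvability of \eqref{1.2}. In Section \ref{s3} we describe the scheme, compare the kernels and prove the convergence result, Theorem \ref{t1}.

As for notation, $\|\cdot\|_s$ is the norm of $L^s(D)$ and $\|\cdot\|=\|\cdot\|_2$. An integral operator $K$ is identified with its kernel $K(x,y)$. We write $\|K\|_\op$ for its operator norm on $L^2(D)$ and $\|K\|_\HS$ for the norm of the kernel in $L^2(D\times D)$. We set $(v\otimes w)(x,y)=v(x)w(y)$, $I^d=\{1,2,\dots\}^d$ and $I_n^d=\{1,\dots,n-1\}^d$. The exponent conjugate to $q$ is $\alpha=q/(q-1)$; note that $\alpha<2<q$. Constants $C$ may depend on the data and on the fixed exponents, but never on $t$, $n$, $\varepsilon$ or $\omega$.

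\section{Study of the equation}\label{s2}

\subsection{The stochastic integral}\label{s2.1}

The noise is a centred Gaussian family $F(\psi)$, linear in the test function $\psi$, with $EF(\psi)^2=\iint\psi(x)\varphi(x-y)\psi(y)\,dx\,dy$. If $\psi$ is supported in $D$, Young's inequality gives
\begin{equation}\label{2.1}
EF(\psi)^2\le\|\varphi\|_{L^{q/2}((-1,1)^d)}\,\|\psi\|_\alpha^2 .
\end{equation}
Hence $F$ extends by continuity to $L^\alpha(D)$. For a kernel $K$ such that
$$
\|K\|_{2,\alpha}^2:=\int_D\|K(x,\cdot)\|_\alpha^2\,dx<\infty,
$$
the formula $K\dot F(x)=F(K(x,\cdot))$ defines an element of $L^2(D;L^2(\Omega))=L^2(\Omega;L^2(D))$.

Fix $p\in[2,\infty)$. Minkowski's inequality and the equivalence of Gaussian moments yield
\begin{equation}\label{2.2}
\|K\dot F\|_{L^p(\Omega;L^2(D))}\le\Big(\int_D\|F(K(x,\cdot))\|_{L^p(\Omega)}^2\,dx\Big)^{1/2}\le C\|K\|_{2,\alpha}.
\end{equation}
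We measure the action of $K$ on functions and on the noise by the single norm
$$
N(K)=\|K\|_\op+\|K\dot F\|_{L^p(\Omega;L^2(D))}.
$$

\begin{lemma}\label{l1}
Let $K\in L^2(D\times D)$ be symmetric, with $\|K(x,\cdot)\|_1\le2$ for all $x$. Then
$$
N(K)+\|K\|_{2,\alpha}\le C\|K\|_\HS^{2/q}.
$$
\end{lemma}

\noindent{\sc Proof}. Schur's test gives $\|K\|_\op\le2$, and we always have $\|K\|_\op\le\|K\|_\HS$. Thus $\|K\|_\op\le2\|K\|_\HS^{2/q}$. By H\"older's inequality,
$$
\|K(x,\cdot)\|_\alpha\le\|K(x,\cdot)\|_1^{1-2/q}\,\|K(x,\cdot)\|^{2/q}\le2\|K(x,\cdot)\|^{2/q}.
$$
Squaring, integrating in $x$ and using Jensen's inequality, we get $\|K\|_{2,\alpha}\le2\|K\|_\HS^{2/q}$. Now apply \eqref{2.2}.\cqd

The functions $v_\beta(x)=2^{d/2}\prod_{j=1}^d\sin(\pi\beta_jx_j)$, $\beta\in I^d$, form an orthonormal basis of $L^2(D)$, and $\Delta v_\beta=-\mu_\beta v_\beta$ with $\mu_\beta=\pi^2|\beta|^2$. The Dirichlet heat kernel and the Green function are
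\begin{equation}\label{2.3}
P_t=\sum_{\beta\in I^d}e^{-t\mu_\beta}\,v_\beta\otimes v_\beta,\qquad G=-\int_0^\infty P_t\,dt .
\end{equation}
Since $P_t$ is the transition density of a Brownian motion killed on leaving $D$, we have $\|P_t(x,\cdot)\|_1\le1$.

Only one series has to be estimated in this note. Put $\sigma(t)=e^{-t}t^{-d/4}$. For $j=0,1$ and $t>0$,
\begin{equation}\label{2.4}
\sum_{\beta\in I^d}(t|\beta|^2)^je^{-4t|\beta|^2}\le e^{-2t}\sum_{\beta\in I^d}e^{-t|\beta|^2}
\le e^{-2t}\Big(\int_0^\infty e^{-ts^2}ds\Big)^d\le\sigma(t)^2 .
\end{equation}
In particular $\|P_t\|_\HS\le\sigma(t)$. As $q>d/2$, the function $\sigma^{2/q}$ is integrable on $(0,\infty)$. By Lemma \ref{l1}, the integral in \eqref{2.3} converges absolutely for the norms $\|\cdot\|_{2,\alpha}$ and $N$. Therefore $G\dot F$ is well defined and $N(G)<\infty$.

\subsection{Stability, existence and uniqueness}\label{s2.2}

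The two lemmas of this subsection are deterministic.

\begin{lemma}\label{l2}
If $u,\tilde u,T\in L^2(D)$ satisfy $u-\tilde u=G\big(f(u)-f(\tilde u)\big)+T$, then
$$
\|u-\tilde u\|\le C\big(\|T\|+\|T\|^{2/3}\big),
$$
where $C$ depends only on $d$, $L$ and $M$.
\end{lemma}

\noindent{\sc Proof}. Set $h_i=f_i(u)-f_i(\tilde u)$ and $z=G(h_1+h_2)$. Then $z\in W_0^{1,2}(D)$, $\Delta z=h_1+h_2$ and $u-\tilde u=z+T$. For $r>0$ let
$$
w={\rm sgn}(z)\,(|z|-r)^+ .
$$
By the chain rule, $w\in W_0^{1,2}(D)$ and $\nabla w=1_{\{|z|>r\}}\nabla z$. Poincar\'e's inequality gives
\begin{equation}\label{2.5}
d\pi^2\|w\|^2\le\int_D|\nabla w|^2=\int_D\nabla z\cdot\nabla w=-\int_Dh_1w-\int_Dh_2w .
\end{equation}

At a point where $h_1w<0$, the monotonicity of $f_1$ shows that $z+T$ and $z$ have opposite signs. Hence $|T|>|z|>r$ there, and $|w|\le|T|\le T^2/r$. It follows that $-h_1w\le2MT^2/r$ a.e.\ in $D$. Moreover,
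\begin{equation}\label{2.6}
|u-\tilde u|\le|w|+r+|T|,
\end{equation}
so $|h_2|\le L(|w|+r+|T|)$. Substituting in \eqref{2.5},
$$
(d\pi^2-L)\|w\|^2\le L\big(r+\|T\|\big)\|w\|+\frac{2M}r\|T\|^2 .
$$
Since $L<8d<d\pi^2$, this inequality and \eqref{2.6} imply
$$
\|u-\tilde u\|\le C\big(r+\|T\|+r^{-1/2}\|T\|\big).
$$
Take $r=\|T\|^{2/3}$ if $T\ne0$, and let $r\to0$ otherwise.\cqd

\begin{lemma}\label{l3}
Let $K$ be a compact operator on $L^2(D)$ with $\|K\|_\op\le1/(8d)$, and let $b\in L^2(D)$. The equation $w=Kf(w)+b$ has a solution in $L^2(D)$. Every solution satisfies $\|w\|\le C(1+\|b\|)$, with $C$ depending only on $d$ and $f$.
\end{lemma}

\noindent{\sc Proof}. We have
$$
\|Kf(w)+b\|\le\frac L{8d}\|w\|+\frac{M+|f_2(0)|}{8d}+\|b\|,
$$
and $L/(8d)<1$. This proves the bound, and shows that $w\mapsto Kf(w)+b$ maps a large closed ball into itself. The map is continuous, because $f$ is continuous with linear growth, and it is compact. It has a fixed point by Schauder's theorem.\cqd

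The operator $G$ is compact and $\|G\|_\op=1/(d\pi^2)$. So $w=Gf(w)+b$ is solvable, and by Lemma \ref{l2} its solution is unique and depends continuously on $b$. Taking $b=Gg+G\dot F$, we see that \eqref{1.1} has exactly one solution $u$. By uniqueness, it is the solution considered in \cite{MS}.

\section{Numerical approximations in $L^2(D)$}\label{s3}

\subsection{The discrete approximations}\label{s3.1}

Let $n\ge2$. For $i\in\{0,\dots,n-1\}^d$, put $D_i=i/n+[0,1/n)^d$ and $\kappa_n(x)=i/n$ for $x\in D_i$. We identify a vector $(w_i)_{i\in I_n^d}$ with the step function $\sum_{i\in I_n^d}w_i1_{D_i}$, and call $X_n\subset L^2(D)$ the space of these functions. The discrete Laplacian acts on $X_n$ by
$$
(Aw)_i=n^2\sum_{j=1}^d(w_{i+e_j}-2w_i+w_{i-e_j}),
$$
where $e_1,\dots,e_d$ are the unit coordinate vectors and $w_i=0$ for $i\notin I_n^d$.

The discrete sine functions $v_\beta^n=v_\beta\circ\kappa_n$, $\beta\in I_n^d$, form an orthonormal basis of $X_n$, and
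$$
Av_\beta^n=-\mu_\beta^nv_\beta^n,\qquad\mu_\beta^n=4n^2\sum_{j=1}^d\sin^2\frac{\pi\beta_j}{2n}.
$$
For $\beta\in I_n^d$ we have
\begin{equation}\label{3.1}
\max(4|\beta|^2,8d)\le\mu_\beta^n\le\mu_\beta,\qquad\mu_\beta-\mu_\beta^n\le\frac{C|\beta|^3}n,\qquad\|v_\beta-v_\beta^n\|\le\frac{C|\beta|}n .
\end{equation}
Indeed, $2s/\pi\le\sin s\le s$ and $s^2-\sin^2s\le s^3$ on $[0,\pi/2]$; also $\sin(\pi/2n)\ge\sqrt2/n$ for $n\ge2$, and $|\nabla v_\beta|\le C|\beta|$.

Let $\Psi$ be an even probability density with compact support in $\R^d$; in \cite{MS} it is a smooth product density. For $\varepsilon\in[0,1]$ define the weights
$$
m_\beta=\hat\Psi(\varepsilon\beta)=\int_{\R^d}\Psi(y)\cos(\pi\varepsilon\beta\cdot y)\,dy .
$$
The only properties we shall use are
\begin{equation}\label{3.2}
|m_\beta|\le1,\qquad|1-m_\beta|\le C\varepsilon|\beta| .
\end{equation}
As in \cite{MS}, we are given step functions $g_n=g_n\circ\kappa_n$ approximating $g$. We assume that $\|g-g_n\|\le C/n$.

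The scheme of \cite{MS}, in the mild form to which their theorem refers, is
\begin{equation}\label{3.3}
u_n^\varepsilon=G_n^\varepsilon f(u_n^\varepsilon)+G_n^\varepsilon g_n+G_n^\varepsilon\dot F,\qquad
G_n^\varepsilon=-\sum_{\beta\in I_n^d}\frac{m_\beta}{\mu_\beta^n}\,v_\beta^n\otimes v_\beta^n .
\end{equation}
If no weight vanishes, this is equivalent to the linear part being inverted in the system
$$
(A^\varepsilon u_n^\varepsilon)_i=f\big((u_n^\varepsilon)_i\big)+g_n(i/n)+n^dF(1_{D_i}),\qquad i\in I_n^d,
$$
where $A^\varepsilon v_\beta^n=-(\mu_\beta^n/m_\beta)v_\beta^n$. The choice $\varepsilon=0$ gives the ordinary finite difference scheme.

By \eqref{3.1} and \eqref{3.2}, $\|G_n^\varepsilon\|_\op\le1/(8d)$, so Lemma \ref{l3} solves \eqref{3.3} pathwise. The solution set is a nonempty compact subset of $X_n$ that depends upper semicontinuously on $G_n^\varepsilon\dot F$, and hence it has a measurable selection. From now on $u_n^\varepsilon$ denotes any measurable solution. We need neither uniqueness nor positivity of the weights.

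\subsection{Comparison of the kernels}\label{s3.2}

The discrete heat kernel is
$$
P_t^n=\sum_{\beta\in I_n^d}e^{-t\mu_\beta^n}\,v_\beta^n\otimes v_\beta^n .
$$
It equals $n^d(e^{tA})_{ij}$ on $D_i\times D_j$ for $i,j\in I_n^d$, and vanishes elsewhere. The matrix $A$ has nonnegative off-diagonal entries and nonpositive row sums, so $e^{tA}$ is substochastic. Thus $\|P_t^n(x,\cdot)\|_1\le1$, and Lemma \ref{l1} applies to both $P_t^n$ and $P_t-P_t^n$.

\begin{lemma}\label{l4}
For all $t>0$,
$$
\|P_t^n\|_\HS\le\sigma(t),\qquad\|P_t-P_t^n\|_\HS\le C\sigma(t)\min\Big(1,\frac1{n\sqrt t}\Big).
$$
\end{lemma}

\noindent{\sc Proof}. Put $a_\beta=e^{-t\mu_\beta}$. Put $b_\beta=e^{-t\mu_\beta^n}$ for $\beta\in I_n^d$, and $b_\beta=0$ otherwise. Both numbers lie in $[0,e^{-4t|\beta|^2}]$. Hence \eqref{2.4} with $j=0$ gives the first bound, as well as $\|P_t-P_t^n\|_\HS\le2\sigma(t)$. Next,
$$
|a_\beta-b_\beta|\le C\,\frac{|\beta|}n\,e^{-2t|\beta|^2},\qquad\beta\in I^d .
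$$
For $\beta\notin I_n^d$ this holds because $|\beta|\ge n$. For $\beta\in I_n^d$ it follows from \eqref{3.1} and $|a_\beta-b_\beta|\le t(\mu_\beta-\mu_\beta^n)e^{-4t|\beta|^2}$. Now write
\begin{align*}
P_t-P_t^n={}&\sum_{\beta\in I^d}(a_\beta-b_\beta)\,v_\beta\otimes v_\beta+\sum_{\beta\in I_n^d}b_\beta\,v_\beta\otimes(v_\beta-v_\beta^n)\\
&+\sum_{\beta\in I_n^d}b_\beta\,(v_\beta-v_\beta^n)\otimes v_\beta^n .
\end{align*}
In each of the three sums, one factor runs through an orthonormal family, so the terms are orthogonal in $L^2(D\times D)$. Therefore, by \eqref{3.1} and \eqref{2.4} with $j=1$,
$$
\|P_t-P_t^n\|_\HS^2\le\frac C{n^2}\sum_{\beta\in I^d}|\beta|^2e^{-4t|\beta|^2}\le\frac{C\sigma(t)^2}{n^2t}.
$$
\cqd

For the rest of the paper, $\delta=\max(\varepsilon,1/n)$ and $\eta$ is a fixed number such that
\begin{equation}\label{3.4}
0<\eta\le\frac2q,\qquad\eta<2-\frac dq .
\end{equation}
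In particular $\delta\le1$ and $\eta<1$.

\begin{proposition}\label{p1}
We have $N(G-G_n^\varepsilon)\le C\delta^\eta$.
\end{proposition}

\noindent{\sc Proof}. Define $S$ on $X_n$ by $Sv_\beta^n=m_\beta v_\beta^n$. Then $G_n^\varepsilon=-\int_0^\infty SP_t^n\,dt$, so
$$
N(G-G_n^\varepsilon)\le\int_0^\infty\Big[N(P_t-P_t^n)+N\big((I-S)P_t^n\big)\Big]\,dt .
$$
By Lemmas \ref{l1} and \ref{l4}, and since $\eta\le2/q$,
\begin{equation}\label{3.5}
N(P_t-P_t^n)\le C\sigma(t)^{2/q}(n\sqrt t)^{-\eta}.
\end{equation}

For the second term, write $(I-S)P_t^n=BP_{t/2}^n$ with $B=(I-S)P_{t/2}^n$. By \eqref{3.1} and \eqref{3.2},
$$
\|B\|_\op\le C\max_{\beta\in I_n^d}(\varepsilon|\beta|)^\eta e^{-2t|\beta|^2}\le C(\varepsilon/\sqrt t)^\eta .
$$
The kernels here are finite sums, so $(BP_{t/2}^n)\dot F=B(P_{t/2}^n\dot F)$. Using Lemmas \ref{l1} and \ref{l4} again,
\begin{equation}\label{3.6}
N\big((I-S)P_t^n\big)\le\|B\|_\op\,N(P_{t/2}^n)\le C\sigma(t/2)^{2/q}(\varepsilon/\sqrt t)^\eta .
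\end{equation}
Adding \eqref{3.5} and \eqref{3.6}, we obtain
$$
N(G-G_n^\varepsilon)\le C\delta^\eta\int_0^\infty e^{-t/q}\,t^{-\frac12(\frac dq+\eta)}\,dt .
$$
The integral is finite by \eqref{3.4}.\cqd

\subsection{Convergence results}\label{s3.3}

\begin{theorem}\label{t1}
Assume $(f1)$, $(f2)$, $(\varphi)$ and $\|g-g_n\|\le C/n$. Let $\eta$ satisfy \eqref{3.4} and let $p\in[1,\infty)$. There is a constant $C$ such that, for all $n\ge2$, all $\varepsilon\in[0,1]$ and every measurable solution $u_n^\varepsilon$ of \eqref{3.3},
\begin{equation}\label{3.7}
\|u-u_n^\varepsilon\|_{L^p(\Omega;L^2(D))}\le C\max(\varepsilon,1/n)^{2\eta/3}.
\end{equation}
\end{theorem}

\noindent{\sc Proof}. We may suppose that $p\ge2$. Subtracting \eqref{3.3} from \eqref{1.2} gives $u-u_n^\varepsilon=G\big(f(u)-f(u_n^\varepsilon)\big)+T$, with
\begin{equation}\label{3.8}
T=G(g-g_n)+(G-G_n^\varepsilon)\big(f(u_n^\varepsilon)+g_n\big)+(G-G_n^\varepsilon)\dot F .
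\end{equation}
By Lemma \ref{l3} and the linear growth of $f$,
$$
\|f(u_n^\varepsilon)+g_n\|\le C\big(1+\|G_n^\varepsilon\dot F\|\big).
$$
The right-hand side is bounded in $L^p(\Omega)$, because $N(G_n^\varepsilon)\le N(G)+C$ by Proposition \ref{p1}. Consequently,
$$
\|T\|_{L^p(\Omega;L^2(D))}\le\frac Cn+C\,N(G-G_n^\varepsilon)\le C\delta^\eta .
$$
Lemma \ref{l2}, applied pathwise, and Jensen's inequality now bound the left-hand side of \eqref{3.7} by $C(\delta^\eta+\delta^{2\eta/3})\le C\delta^{2\eta/3}$.\cqd

It remains to translate \eqref{3.7} into the parameters of \cite[Theorem 4]{MS}.

\begin{corollary}\label{c1}
Let $\lambda\in(0,1)$, $\theta>2d-4$ and
$$
1<\alpha<\frac d{(d-2)(2-\lambda)\vee(d-1)\lambda},
$$
and let $\alpha'$ be the conjugate of $\alpha$. Suppose that $\varphi\in L^{\alpha'}(\R^d)\cup L^{\alpha'/2}(\R^d)$, $g\in L^{\alpha'}(D)$, $\|g-g_n\|_{\alpha'}\le C/n$, and that $(f1)$ and $(f2)$ hold with $L\le4d$. Put
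$$
\varepsilon(n)=n^{(2d-4-\theta)/\theta},\qquad\gamma=\frac\lambda\theta(\theta+4-2d).
$$
Then for every $p\in[1,\infty)$, and in particular for $p\in[1,\alpha']$,
$$
\|u-u_n^{\varepsilon(n)}\|_{L^p(\Omega;L^2(D))}\le Cn^{-\gamma\frac\alpha{2\alpha'}}.
$$
\end{corollary}

\noindent{\sc Proof}. The restriction on $\alpha$ says that $(2-\lambda)\alpha<d/(d-2)$ and $\lambda\alpha<d/(d-1)$. Adding these,
$$
2\alpha<\frac d{d-2}+\frac d{d-1}\le\frac{2(d+1)}{d-1},
$$
the last inequality being equivalent to $d\ge4$. Hence $q:=\alpha'>(d+1)/2$. So the hypotheses of Theorem \ref{t1} hold, and $\eta=1/q$ satisfies \eqref{3.4}.

Since $1/n\le\varepsilon(n)\le1$, the error is at most $C\varepsilon(n)^{2/(3q)}$. Finally, $\lambda\alpha<d/(d-1)\le4/3$, and therefore
$$
\varepsilon(n)^{\frac2{3q}}\le\varepsilon(n)^{\frac{\lambda\alpha}{2q}}=n^{-\gamma\frac\alpha{2\alpha'}}.
$$
\cqd

The degenerate cases add nothing. For $n=1$ there are no interior nodes, $u_1^\varepsilon=0$, and $u\in L^p(\Omega;L^2(D))$ by Lemma \ref{l3}. For $\alpha=1$ the density $\varphi$ is bounded and the exponent in Corollary \ref{c1} is zero, so Theorem \ref{t1} with any $q$ gives the bound for all finite $p$.
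\medskip

\noindent{\bf Remark 1:} The exponent $2/3$ of Lemma \ref{l2} matters when $d=4$. For $\lambda=4/5$ and $\alpha$ close to $5/3$, the required rate is close to $\varepsilon(n)^{4/15}$, while \eqref{3.4} only allows $\eta$ close to $2/5$. The exponent $1/2$ would then give about $\varepsilon(n)^{1/5}$.
\medskip

\noindent{\bf Remark 2:} Besides $L\le4d$, three further smallness conditions on $L$ are imposed in \cite{MS}, and none is used here. One of them involves a constant $C(\theta)$ which, according to \cite[Lemma 9]{MS}, bounds $\|G_n^{\varepsilon(n)}(x,\cdot)\|$ uniformly in $n$ and $x$. Such a constant cannot be finite. Indeed, Fatou's lemma gives, for $d\ge4$,
$$
\liminf_n\|G_n^{\varepsilon(n)}\|_\HS^2=\liminf_n\sum_{\beta\in I_n^d}\Big(\frac{m_\beta}{\mu_\beta^n}\Big)^2\ge\sum_{\beta\in I^d}\frac1{\pi^4|\beta|^4}=\infty .
$$
Corollary \ref{c1} shows that the stated error estimate holds without this bound.
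\medskip

\noindent{\bf Remark 3:} Since $p$ is arbitrary in Theorem \ref{t1}, the Borel--Cantelli lemma gives a pathwise rate. For $\varepsilon=\varepsilon(n)$ or $\varepsilon=0$, and any $\nu<2\eta/3$, we have $\|u-u_n^\varepsilon\|=O(\max(\varepsilon,1/n)^\nu)$ a.s.

\begin{thebibliography}{9}

\bibitem{BP} R. Buckdahn, E. Pardoux, Monotonicity methods for white noise driven quasi-linear SPDEs. In: {\it Diffusion Processes and Related Problems in Analysis, Vol.~I}, Progr. Probab. 22, Birkh\"auser, 1990, 219--233.

\bibitem{CHL} Y. Cao, J. Hong, Z. Liu, Well-posedness and finite element approximations for elliptic SPDEs with Gaussian noises. arXiv:1510.01873.

\bibitem{Gy} I. Gy\"ongy, Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise I. {\it Potential Anal.} 9 (1998), 1--25.

\bibitem{GM} I. Gy\"ongy, T. Mart\'{\i}nez, On numerical solution of stochastic partial differential equations of elliptic type. {\it Stochastics} 78 (2006), 213--231.

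\bibitem{MS} T. Mart\'{\i}nez, M. Sanz-Sol\'e, A lattice scheme for stochastic partial differential equations of elliptic type in dimension $d\ge4$. {\it Appl. Math. Optim.} 54 (2006), 343--368. All statements and numbers quoted here refer to the 2005 preprint, arXiv:math/0508339.

\bibitem{No} R. H. Nochetto, Sharp $L^\infty$-error estimates for semilinear elliptic problems with free boundaries. {\it Numer. Math.} 54 (1988), 243--255.

\bibitem{ST} M. Sanz-Sol\'e, I. Torrecilla, A fractional Poisson equation: existence, regularity and approximations of the solution. arXiv:0804.1108.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. {\it Ann. Inst. Fourier} 15 (1965), 189--257.

\bibitem{Ve} B. Vexler, A priori error estimates for finite element discretization of semilinear elliptic equations with non-Lipschitz nonlinearities. arXiv:2411.06926.

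\end{thebibliography}

\end{document}
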